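\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On self-dual four-manifolds of nonnegative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a closed half conformally flat four-manifold of nonnegative sectional curvature. We prove that $M$ is locally symmetric if its scalar curvature is constant. With no assumption on the scalar curvature, we show that $M$ is flat, covered by $\RR\times S^3$, conformally equivalent to $S^4$ or $\CP$, or diffeomorphic to $3\CP$. In particular $\CP\#\CP$, which has both self-dual metrics and metrics of nonnegative curvature, has no metric with both properties. We also exclude $3\CP$ if there is a nonzero conformal vector field or if the curvature is $0.03$-pinched. We do not exclude it in general.
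\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected oriented Riemannian four-manifold with sectional curvature $K$, scalar curvature $s$, Euler characteristic $\chi$ and signature $\tau$. The splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$ divides the Weyl tensor into two halves $W^\pm$. The metric is half conformally flat if one of them vanishes. We choose the orientation such that $W^-=0$ and call $g$ self-dual. This is a property of the conformal class, equivalent to the integrability of the twistor space (cf.~\cite{AHS}).

A self-dual Einstein manifold with $s>0$ is a round $S^4$ or a Fubini--Study $\CP$, by Hitchin \cite{Hi} and Friedrich and Kurke \cite{FK}. Without the Einstein equation there are many more examples. Poon \cite{Po} found self-dual metrics with $s>0$ on $\CP\#\CP$, and LeBrun \cite{Le} wrote down such metrics on every connected sum $n\CP$. For $n=2,3$ the Ricci curvature can be made positive \cite{LNN}.

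We ask which self-dual manifolds have $K\ge0$. This is a case of the classification problem for four-manifolds of nonnegative curvature. For general metrics Gromov's theorem \cite{Gr} gives a very large bound on $b_2$, and sharp results need a further hypothesis such as a circle action (\cite{HK}, \cite{SY}) or pinching (cf.~\cite{BKM}). For self-dual metrics, the best result known to us is due to Di\'ogenes, Ribeiro and Rufino \cite{DRR}: if $\delta\le K\le1$ with $\delta=(3\sqrt3-5)/4\approx0.049$, then $M$ is homeomorphic to $S^4$ or $\CP$. The first test case beyond this is $\CP\#\CP$. It carries Cheeger's metrics with $K\ge0$ \cite{Ch}, and each of Poon's conformal classes contains a metric whose curvature operator becomes nonnegative when its Weyl part is removed \cite{LNN}.

We solve the problem completely for constant scalar curvature: \emph{the only examples are the flat manifolds, the quotients of $\RR\times S^3$, the round $S^4$ and the Fubini--Study $\CP$} (Corollary \ref{csc}). For arbitrary scalar curvature we obtain the same list up to conformal equivalence, with one possible exception, the manifold $3\CP$ (Theorem \ref{main}). Here we fall short of a full classification. We exclude $3\CP$ under each of several additional hypotheses, but not without any.

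In Section 2 we derive the Hitchin--Thorpe inequality from the sign of the sectional curvature and bound the second Betti number. We also show that nonnegative curvature survives averaging over conformal symmetries, and prove two inequalities for constant scalar curvature.

In Section 3 we treat the signatures $2$ and $3$. In each of Poon's conformal classes averaging leaves a single candidate up to scale, and this metric has a negatively curved plane. For signature $3$ and constant scalar curvature the inequalities of Section 2 become equalities, which is topologically impossible.

\section{Curvature inequalities}

\subsection{The curvature operator}

From now on $g$ is self-dual. We put $a=s/12$ and $W=W^+$. On $\Lambda^+\oplus\Lambda^-$ the curvature operator is
\begin{equation}\label{block}
\mathcal R=\begin{pmatrix}a+W&B^*\\ B&a\end{pmatrix},\qquad \tr W=0,
\end{equation}
where $B:\Lambda^+\to\Lambda^-$ represents the trace-free Ricci tensor. Norms of operators are Hilbert--Schmidt norms, and we abbreviate
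\[
\sigma=3a^2-|B|^2 .
\]
The Gauss--Bonnet and signature formulas (cf.~\cite{Be}) read
\begin{equation}\label{GB}
\int_M\sigma=2\pi^2(2\chi-3\tau),\qquad \int_M|W|^2=12\pi^2\tau .
\end{equation}
The oriented planes are the bivectors $(\eta+\omega)/\sqrt2$ with unit vectors $\eta\in\Lambda^+$, $\omega\in\Lambda^-$. Such a plane has curvature
\begin{equation}\label{sec}
K=a+\tfrac12\langle W\eta,\eta\rangle+\langle B\eta,\omega\rangle .
\end{equation}
For a symmetric $3\times3$ matrix $X\ge0$ we have $|X|\le\tr X$. Hence its trace-free part $X_0$ satisfies
\begin{equation}\label{psd}
|X_0|\le\sqrt{2/3}\,\tr X ,
\end{equation}
with equality only if $X$ has rank at most one.

\begin{lemma}\label{thorpe}
Let $\mathcal R$ be an operator of the form \eqref{block} with $K\ge0$. Then there is a number $t\in[-a,a]$ with
\[
a+t+W\ge0,\qquad B^*B\le(a-t)(a+t+W).
\]
In particular $\sigma\ge3t^2$ and $|W|^2\le6(a+t)^2$.
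\end{lemma}

\noindent{\it Proof:} By the lemma of Finsler and Thorpe (\cite{Th}, cf.~\cite{BKM}), a curvature operator in dimension four has $K\ge0$ if and only if $\mathcal R+t*\ge0$ for some $t\in\RR$, where $*$ is the Hodge star. The diagonal blocks of $\mathcal R+t*$ are $a+t+W$ and $a-t$, so both are nonnegative. The Cauchy--Schwarz inequality gives
\[
\langle B\eta,\omega\rangle^2\le\langle(a+t+W)\eta,\eta\rangle\,(a-t)|\omega|^2 ,
\]
which is the bound on $B^*B$. Its trace is $|B|^2\le3(a^2-t^2)$. The last claim is \eqref{psd} for $X=a+t+W$. $\Box$

\medskip
Applying the lemma to $\mathcal R$ or $-\mathcal R$ and using \eqref{GB} we get:

\begin{corollary}\label{HT}
A closed half conformally flat four-manifold with $K\ge0$ or with $K\le0$ satisfies $2\chi\ge3|\tau|$.
\end{corollary}

\noindent{\it Remark.} The idea of bounding the trace-free Ricci tensor through the Finsler--Thorpe parameter is due to Bettiol, Kummer and Mendes \cite{BKM}, who treat general curvature operators. No pointwise estimate improves on Corollary \ref{HT}. Indeed, for $W=\mathrm{diag}(2a,-a,-a)$ and $B=\mathrm{diag}(b,0,0)$ with $a>0$ and $b^2<3a^2$ we have $K>0$, while $\sigma/|W|^2$ is arbitrarily small.

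\subsection{The second Betti number}

\begin{theorem}\label{betti}
Let $K\ge0$. If $\pi_1(M)$ is infinite, then the universal cover is isometric to $\RR^4$ or to a round cylinder $\RR\times S^3$. Otherwise $M$ is simply connected, $g$ is conformal to a metric of positive scalar curvature, and $b_2=\tau\le3$.
\end{theorem}

\noindent{\it Proof:} If $\pi_1(M)$ is infinite, the universal cover is a Riemannian product $\RR\times N$ by Cheeger and Gromoll \cite{CG}. Every point is fixed by an orientation reversing isometry, so $W^-=0$ implies $W^+=0$. A product $\RR\times N^3$ is conformally flat only if $N$ has constant curvature. This proves the first claim.

Let $\pi_1(M)$ be finite. Then $g$ is not flat, so $s\ge0$ is positive somewhere and the conformal Laplacian is positive. This gives the conformal metric with $s>0$. On $\Lambda^\pm$ the Hodge Laplacian is
\begin{equation}\label{weitz}
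\nabla^*\nabla+4a-2W^\pm .
\end{equation}
Hence $b^-=0$, and so $\chi-\tau=2$, for $M$ and for its universal cover. As $\chi-\tau$ is multiplicative in coverings, $M$ is simply connected. (This step is taken from \cite[Prop.~1.1]{LNN}.) With $n=b_2=\tau$, formula \eqref{GB} becomes
\begin{equation}\label{n}
\int_M\sigma=2\pi^2(4-n),\qquad\int_M|W|^2=12\pi^2n .
\end{equation}
Thus $n\le4$ by Lemma \ref{thorpe}. If $n=4$, then $\sigma\equiv0$, so $t=0$ at every point. The eigenvalues of $W$ are then at least $-a$, hence at most $2a$. By \eqref{weitz} all harmonic sections of $\Lambda^+$ are parallel. Since $\Lambda^+$ has rank three, this contradicts $b^+=4$. $\Box$

\medskip
\noindent{\it Remark.} The bound $n\le3$ was obtained by Gauduchon \cite{Ga} (cf.~also \cite{LNN}) when $s>0$ and the curvature operator without its Weyl part is nonnegative. The example above with $b>a$ shows that $K>0$ does not imply this hypothesis.

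\subsection{Averaging in a conformal class}

\begin{lemma}\label{average}
Let a compact Lie group $G$ act conformally on $(M,g)$, and let $g$ have $K\ge0$. Then the conformal class contains a $G$-invariant metric with $K\ge0$.
\end{lemma}

\noindent{\it Proof:} Choose a $G$-invariant metric $g_0$ in the class and write $g=w^{-2}g_0$. For a plane $\Pi$ we have
\[
w^{-1}K_g(\Pi)=wK_{g_0}(\Pi)+\tr_\Pi\nabla^2w-\frac{|dw|^2}{w},
\]
where the right side is formed with $g_0$. It is nonnegative for all planes, both for $w$ and for every $w_\gamma=w\circ\gamma$, $\gamma\in G$. Let $\bar w=\int_Gw_\gamma\,d\gamma$. The first two terms are linear in $w$, and the Cauchy--Schwarz inequality gives
\[
\frac{|d\bar w|^2}{\bar w}\le\int_G\frac{|dw_\gamma|^2}{w_\gamma}\,d\gamma .
\]
Hence $\bar w^{-2}g_0$ has $K\ge0$. $\Box$

\medskip
The same concavity in $w$ is familiar for the Schouten tensor in the fully nonlinear Yamabe problem (cf.~\cite{Vi}).

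\subsection{Constant scalar curvature}

Let $E$ be the trace-free Ricci tensor. Let $e_1,\dots,e_4$ be an oriented orthonormal eigenbasis of $E$ at a point, with eigenvalues $\varepsilon_1,\dots,\varepsilon_4$. Write $\sqrt2\,e_1\wedge e_{i+1}=\eta_i+\omega_i$ with $\eta_i\in\Lambda^+$, $\omega_i\in\Lambda^-$. The coordinate planes have curvature
\begin{equation}\label{Kij}
K_{ij}=a+\tfrac12(\varepsilon_i+\varepsilon_j)+W_{ijij},
\end{equation}
and $B\eta_i=b_i\omega_i$ with $b_i=\frac12(\varepsilon_1+\varepsilon_{i+1})$. We put
\[
Q=12a|B|^2+36\,b_1b_2b_3-4\langle W,B^*B\rangle .
\]

\begin{lemma}\label{integral}
If $s$ is constant, then $\int_MQ\le0$.
\end{lemma}

\noindent{\it Proof:} Put $C_{ijk}=\nabla_iE_{jk}-\nabla_jE_{ik}$ and $P=W_{ikjl}E_{ij}E_{kl}$. For $E$, $\nabla E$ and $C$ the squared norm is the sum of the squares of all components. The tensor $E$ is divergence free. Integrating by parts and commuting derivatives we obtain Berger's formula (cf.~\cite{BE})
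\[
\int_M\Big(\tfrac12|C|^2-|\nabla E|^2\Big)=\int_M\sum_{i<j}K_{ij}(\varepsilon_i-\varepsilon_j)^2
=\int_M\big(4a|E|^2+2\tr E^3-P\big),
\]
where the second equality comes from \eqref{Kij}.

A self-dual metric has vanishing Bach tensor (cf.~\cite{Be}), that is,
\[
\nabla_k\nabla_lW_{ikjl}+\tfrac12W_{ikjl}E_{kl}=0 .
\]
The Bianchi identity gives $\nabla_lW_{ikjl}=\frac12C_{kij}$. Multiplying the Bach equation by $E_{ij}$ and integrating by parts, we find $\int_M|C|^2=2\int_MP$. Furthermore
\[
0\le|\nabla_iE_{jk}+\nabla_jE_{ki}+\nabla_kE_{ij}|^2=9|\nabla E|^2-3|C|^2 .
\]
So the left side of Berger's formula is at most $\frac16\int_M|C|^2=\frac13\int_MP$, and
\begin{equation}\label{E}
\int_M\Big(4a|E|^2+2\tr E^3-\tfrac43P\Big)\le0 .
\end{equation}

From $\sum\varepsilon_i=0$ we get $|E|^2=4|B|^2$ and $\tr E^3=24\,b_1b_2b_3$. We also have
\[
W_{1212}=W_{3434}=\tfrac12\langle W\eta_1,\eta_1\rangle,\qquad
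\varepsilon_1\varepsilon_2+\varepsilon_3\varepsilon_4=4b_1^2-\tfrac12|E|^2 ,
\]
and likewise for the other two pairings. As $W$ is trace-free, this gives
\[
P=2\sum_{i<j}W_{ijij}\varepsilon_i\varepsilon_j=4\langle W,B^*B\rangle .
\]
Hence the integrand in \eqref{E} is $\frac43Q$. $\Box$

\medskip
\noindent{\it Remark.} Pairing the Bach equation with $E$ is also a step in the sphere theorem of Chang, Gursky and Yang \cite{CGY}. For us it is essential to retain the lower bound $|\nabla E|^2\ge\frac13|C|^2$, since the next inequality is sharp.

\begin{lemma}\label{algebra}
Let $\mathcal R$ be an operator of the form \eqref{block} with $a=1$ and $K\ge0$. Then
\[
F=18\sigma-|W|^2+2Q\ge0 .
\]
If $F=0$, then either $|B|^2=3$ and $W=0$, or $|B|^2=9/4$ and $B$ has rank one.
\end{lemma}

\noindent{\it Proof:} Let $X=B^*B$, and define nonnegative numbers $\beta,y,m$ by
\[
\tr X=3\beta^2,\qquad |X_0|=\sqrt6\,\beta^2y,\qquad|W|=\sqrt6\,m ,
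\]
with $y=0$ if $B=0$. By \eqref{psd} we have $y\le1$, and $y=1$ only if $B$ has rank one. By Lemma \ref{thorpe} we have $\beta^2\le1-t^2$. Put
\[
z=1-y,\qquad\gamma=\sqrt{1-\beta^2}\ge|t| .
\]

We first bound $m$. The matrix $(1-t)(1+t+W)-X$ is nonnegative. It has trace $3(1-t^2-\beta^2)$ and trace-free part $(1-t)W-X_0$. So \eqref{psd} and the triangle inequality give
\[
(1-t)m\le1-t^2-\beta^2z\le(1-t^2)(1-\beta^2z).
\]
For $t<1$ it follows that
\begin{equation}\label{m}
m\le(1+\gamma)(1-\beta^2z)=(1+\gamma)(y+\gamma^2z).
\end{equation}
For $t=1$ we have $\beta=0$, and \eqref{m} is the bound $m\le2$ of Lemma \ref{thorpe}.

The elementary symmetric functions of the eigenvalues of $X$ are
\[
c_1=3\beta^2,\qquad c_2=3\beta^4(1-y^2),\qquad c_3=(b_1b_2b_3)^2 .
\]
Newton's inequality $c_2^2\ge3c_1c_3$ gives $|b_1b_2b_3|\le\beta^3(1-y^2)$. Also $\langle W,X\rangle\le6\beta^2my$. Therefore
\[
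F/6\ge9+3\beta^2-12\beta^3(1-y^2)-8\beta^2my-m^2 .
\]
We insert \eqref{m} and make the right side homogeneous in $y,z$, using $y+z=1$. The result is $F/6\ge A_0y^2+2A_1yz+A_2z^2$ with
\begin{align*}
A_0&=9+3\beta^2-8\beta^2(1+\gamma)-(1+\gamma)^2=(2\gamma-1)^2(2\gamma+3),\\
A_1&=9+3\beta^2-12\beta^3-4\beta^2\gamma^2(1+\gamma)-\gamma^2(1+\gamma)^2,\\
A_2&=9+3\beta^2-12\beta^3-\gamma^4(1+\gamma)^2 .
\end{align*}
Since $\beta\le1$ we have $9+3\beta^2-12\beta^3\ge9\gamma^2$. Moreover $\beta^2(1+\gamma)=(1-\gamma)(1+\gamma)^2\le\frac{32}{27}$. Hence
\[
A_1\ge\big(9-\tfrac{128}{27}-4\big)\gamma^2=\tfrac7{27}\gamma^2,\qquad A_2\ge5\gamma^2 ,
\]
and so $F\ge0$.

Let $F=0$. If $\gamma=0$, then $A_0=3$, so $y=0$, and $m=0$ by \eqref{m}. If $\gamma>0$, then $z=0$ and $A_0=0$, that is, $y=1$ and $\gamma=\frac12$. These are the two stated cases. $\Box$

\section{Connected sums of projective planes}

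We use the following results, which come from the study of divisors on the twistor space. Let $M$ be closed, simply connected and self-dual with positive scalar curvature and signature $n$.
\begin{itemize}
\item[(P1)] If $n\le4$, then $M$ is diffeomorphic to $n\CP$ \cite{PP}.
\item[(P2)] If $n=0$ or $1$, then $M$ is conformally equivalent to the round $S^4$ or the Fubini--Study $\CP$ \cite[Theorem A]{Po}.
\item[(P3)] If $n=2$, then the conformal class is one of those described in Section 3.1 (\cite{Po}, \cite[p.~251]{Le}).
\end{itemize}

\subsection{Poon's conformal classes}

We recall LeBrun's description of these classes (\cite{Le}, cf.~\cite[\S\S3--4]{LNN}). Let $p_1,p_2$ be points at distance $D>0$ in hyperbolic space $(H^3,h)$, and let $r_j$ be the distance from $p_j$. Put
\[
S=\sinh r_1\sinh r_2,\qquad V=\tfrac12(\coth r_1+\coth r_2)=\frac{\sinh(r_1+r_2)}{2S}.
\]
Over $H^3\setminus\{p_1,p_2\}$ there is a circle bundle with a connection form $\theta$ such that $d\theta=*dV$. Adding one point $\hat p_j$ over each $p_j$, and the sphere at infinity, gives $M=\CP\#\CP$. The projection to the closed Klein ball is smooth, and so are the functions $e^{-2r_j}$ on $M$. The tensor $e^{-r_1-r_2}(Vh+V^{-1}\theta^2)$ extends to a smooth self-dual metric on $M$.

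We multiply this metric by the smooth positive function $4/(1-e^{-2r_1-2r_2})$ and obtain the representative
\[
g_D=\frac1S\,\big(h+V^{-2}\theta^2\big).
\]

Let $U\subset M$ be the preimage of the complement in $H^3$ of the axis through $p_1$ and $p_2$. This complement is swept out by rotating an open hyperbolic half-plane $(H,h_H)$ through an angle $\varphi$. With $\rho$ the distance from the axis, a suitable fibre coordinate $\psi$ and a suitable function $A$ on $H$, we have on $U$
\[
g_D=\frac1S\,\Big(h_H+\sinh^2\!\rho\;d\varphi^2+V^{-2}(d\psi+A\,d\varphi)^2\Big).
\]
The torus $T^2$ of translations in $(\varphi,\psi)$ and the involution $c:(\varphi,\psi)\mapsto(-\varphi,-\psi)$ act isometrically on $U$. The set $M\setminus U$ consists of the sphere at infinity and the spheres over the three parts of the axis. It has codimension two, so $M$ is the metric completion of $U$ and these isometries extend to $M$. Each of the four spheres is a component of the fixed set of a circle in $T^2$, and hence is totally geodesic.

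\begin{lemma}\label{flat}
The fixed set of $c$ contains a closed connected surface $\Sigma$ through $\hat p_1$ on which $g_D$ is flat. Every $T^2$-invariant metric conformal to $g_D$ with $K\ge0$ is a constant multiple of $g_D$.
\end{lemma}

\noindent{\it Proof:} Let $\Sigma$ be the component of the fixed set which contains the sheet $\varphi=\psi=0$. It is a closed surface, and it contains $\hat p_1$. The involution reverses the Killing fields of $T^2$, so these are normal to $\Sigma$. On each of the four spheres one of these fields is tangent and has only two zeros. Hence $\Sigma\cap U$ is dense in $\Sigma$.

The set $\Sigma\cap U$ is a union of sheets isometric to $(H,S^{-1}h_H)$. With $\Delta=\operatorname{div}\operatorname{grad}$, we have $\Delta\log\sinh r_j=1$ on the hyperbolic plane. So the Gauss curvature of a sheet is
\[
S\big(-1+\tfrac12\Delta\log S\big)=0 .
\]

Now let $e^{2u}g_D$ be $T^2$-invariant with $K\ge0$. On $U$ the function $u$ depends only on the point of $H$, so $c$ is an isometry of this metric too. Thus $\Sigma$ is totally geodesic for it, and its Gauss curvature $-e^{-2u}\Delta_\Sigma u$ is nonnegative. Hence $u$ is constant on $\Sigma$. Since $\Sigma$ meets every $T^2$-orbit in $U$, it is constant on $M$. $\Box$

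\begin{lemma}\label{negative}
The metric $g_D$ has a plane of negative curvature at $\hat p_1$.
\end{lemma}

\noindent{\it Proof:} Two of the four spheres pass through $\hat p_1$. The first lies over the segment from $p_1$ to $p_2$, the second over the opposite ray from $p_1$. Their tangent planes $\Pi_1,\Pi_2$ are the two weight spaces of $T^2$ at $\hat p_1$. With $r=r_1$, the induced metric on either sphere is
\[
\frac{dr^2}{S}+f^2d\psi^2,\qquad f=\frac{2\sqrt S}{\sinh(r_1+r_2)} .
\]
Its Gauss curvature is $-\ddot f/f$, where a dot denotes $\sqrt S\,d/dr$.

On the segment, $r_1+r_2=D$ and $S=\frac12(\cosh D-\cosh(D-2r))$. The curvature is $-\frac12S''=\cosh(D-2r)$.

On the ray, $r_1+r_2=D+2r$ and $S=\frac12(\cosh(D+2r)-\cosh D)$. Here $f=2\sqrt S/S'$ and $\dot f=1-2SS''/(S')^2$. As $r\to0$, the curvature tends to $S''(0)=2\cosh D$.

Both spheres are totally geodesic, so
\begin{equation}\label{two}
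K(\Pi_1)=\cosh D,\qquad K(\Pi_2)=2\cosh D .
\end{equation}

Write $\Pi_1=(\eta+\omega)/\sqrt2$ and $\Pi_2=(\eta-\omega)/\sqrt2$. The torus acts at $\hat p_1$ as a maximal torus of $SO(4)$. It rotates $\Lambda^+$ about $\eta$ and, independently, $\Lambda^-$ about $\omega$. Hence $B\eta=b\omega$ for some $b$, and $B$ vanishes on $\eta^\perp$. Likewise $W$ has an eigenvalue $\lambda$ on $\eta$ and the eigenvalue $-\lambda/2$ on $\eta^\perp$. By \eqref{sec} and \eqref{two} we have $b\ne0$.

The involution $c$ inverts $T^2$, so it acts on $\Pi_1$ and $\Pi_2$ by reflections. The tangent plane of $\Sigma$ is therefore spanned by a vector of $\Pi_1$ and a vector of $\Pi_2$, and its self-dual part is orthogonal to $\eta$. As $\Sigma$ is flat and totally geodesic, \eqref{sec} gives $a=\lambda/4$.

Finally take a unit vector $\eta'\in\Lambda^+$ with $\langle\eta',\eta\rangle=x$. The plane $(\eta'+\omega)/\sqrt2$ has curvature
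\[
a+\tfrac12\lambda x^2-\tfrac14\lambda(1-x^2)+bx=\tfrac34\lambda x^2+bx .
\]
This is negative for small $x$ with $bx<0$. $\Box$

\begin{theorem}\label{sig2}
No closed simply connected self-dual four-manifold of signature $2$ has $K\ge0$.
\end{theorem}

\noindent{\it Proof:} By Theorem \ref{betti} and (P3), such a metric would be conformal to some $g_D$. By Lemma \ref{average} we may assume that it is $T^2$-invariant. By Lemma \ref{flat} it is then a constant multiple of $g_D$, contrary to Lemma \ref{negative}. $\Box$

\subsection{Signature three}

In this section $M$ is simply connected and self-dual with $K\ge0$ and $\tau=3$. Then $\chi=5$, and \eqref{n} gives
\begin{equation}\label{three}
\int_M\big(18\sigma-|W|^2\big)=0 .
\end{equation}

\begin{theorem}\label{sig3}
The scalar curvature of $M$ is not constant.
\end{theorem}

\noindent{\it Proof:} Otherwise we scale to $a=1$. By \eqref{three} and Lemma \ref{integral} we have $\int_MF=2\int_MQ\le0$. By Lemma \ref{algebra}, $F$ vanishes identically. The function $|B|^2$ is continuous and $M$ is connected, so the same equality case holds at every point. It is not the case $W=0$, since $\tau\ne0$.

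Hence $B$ has rank one everywhere. Its image is a real line subbundle of $\Lambda^-$, which is trivial because $M$ is simply connected. A unit section of it is an almost complex structure inducing the opposite orientation. The Todd genus of this structure is $(\chi-\tau)/4=\frac12$, which is not an integer. $\Box$

\begin{proposition}\label{rest}
The conformal group of $M$ is finite. The inequality $K\ge s/200$ fails somewhere, and no constant multiple of $g$ satisfies $0.03\le K\le1$.
\end{proposition}

\noindent{\it Proof:} Since $M$ is not a sphere, its conformal group is a compact Lie group by the theorem of Lelong-Ferrand \cite{LF}. If it is infinite, Lemma \ref{average} yields a metric with $K\ge0$ and a nontrivial isometric circle action. A closed simply connected four-manifold with such a metric has $\chi\le4$, by the theorem of Kleiner and of Searle and Yang \cite{SY}. But $\chi=5$.

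Suppose that $K\ge\kappa$ or $K\le\kappa$ at some point, and put $a'=|a-\kappa|$. Lemma \ref{thorpe}, applied to $\pm(\mathcal R-\kappa)$, gives $|B|^2\le3(a'^2-t^2)$ and $|W|^2\le6(a'+t)^2$ for some $t$. Hence
\[
18\sigma-|W|^2\ge54a^2-\tfrac{243}4a'^2+48\big(t-\tfrac18a'\big)^2\ge\tfrac{27}4\big(8a^2-9a'^2\big).
\]
If $K\ge s/200$ everywhere, we can take $a'=0.94\,a$. If $0.03\le K\le1$, we can take $a'=\min(a-0.03,\,1-a)\le\frac{97}{103}a$. In both cases $8a^2-9a'^2$ is at least a positive constant times $a^2$. This contradicts \eqref{three}. $\Box$

\subsection{The classification}

\begin{theorem}\label{main}
Let $(M,g)$ be a closed connected oriented half conformally flat four-manifold with $K\ge0$. Then, up to orientation, one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is flat.
\item[(ii)] The universal cover is isometric to a round cylinder $\RR\times S^3$.
\item[(iii)] $M$ is conformally equivalent to the round $S^4$.
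\item[(iv)] $M$ is conformally equivalent to the Fubini--Study $\CP$.
\item[(v)] $M$ is diffeomorphic to $3\CP$, its scalar curvature is not constant, its conformal group is finite, and some plane has $K<s/200$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof:} By Theorem \ref{betti}, either (i) or (ii) holds, or $M$ is simply connected of signature $n\le3$ and (P1)--(P3) apply to its conformal class. For $n\le1$ we get (iii) or (iv) from (P2). The case $n=2$ is excluded by Theorem \ref{sig2}. For $n=3$ we get (v) from (P1), Theorem \ref{sig3} and Proposition \ref{rest}. $\Box$

\medskip
\noindent{\it Remark.} We do not know whether (v) occurs. A rationally elliptic simply connected four-manifold has $b_2\le2$. An example would therefore disprove Bott's conjecture that closed simply connected manifolds with $K\ge0$ are rationally elliptic.

\medskip
Together with Proposition \ref{rest}, the theorem weakens the hypothesis of \cite[Theorem 1]{DRR} and determines the conformal class.

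\begin{corollary}
A closed connected oriented half conformally flat four-manifold with $0.03\le K\le1$ is conformally equivalent to $S^4$ or $\CP$.
\end{corollary}

By Obata \cite{Ob}, a metric of constant scalar curvature on a closed manifold which is conformal to an Einstein metric is isometric to a constant multiple of that metric. Applying this in cases (iii) and (iv), we obtain the complete list for constant scalar curvature.

\begin{corollary}\label{csc}
A closed connected oriented half conformally flat four-manifold with nonnegative sectional curvature and constant scalar curvature is locally symmetric. Up to scale, it is flat, a quotient of $\RR\times S^3$, the round $S^4$, or $\CP$ with the Fubini--Study metric.
\end{corollary}

\end{document}
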